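# Uniform consistency of the illumination depth by dilation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a one-page proof of the uniform consistency theorem of Nagy and Dvořák for the illumination depth. Its only external input is the Vapnik–Chervonenkis theorem for halfspaces. The proof shows more: the *relative* error of the sample illumination tends to zero uniformly on all of $\mathbb R^d$, at rate $n^{-1/2}$ under the original hypotheses. This improves the error bound on a ball of radius $R$ from $R^{d-1}/\sqrt n$ to $R/\sqrt n$, which is optimal for the illumination depth. The matching lower bound shows that part of the original statement is false for $d=1$. All the remaining assertions are proved.

## 1. The theorem and its history

### Notation

Let $P$ be a Borel probability measure on $\mathbb R^d$. For unit vectors $u$, real $t$ and $x\in\mathbb R^d$, put

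$$G(u,t)=P\{y:\langle u,y\rangle\ge t\},\qquad D(x)=\inf_u G(u,\langle u,x\rangle).$$

Thus $D$ is the halfspace depth. Fix $0<\alpha<\sup D$, and define the central region and the directional quantiles by

$$K=\{x:D(x)\ge\alpha\},\qquad q(u)=\max\{t:G(u,t)\ge\alpha\}.$$

The maximum exists because $G(u,\cdot)$ is left-continuous and decreases from $1$ to $0$.

Write $[K,x]$ for the convex hull of $K\cup\{x\}$, and $B$ for the closed unit ball. The *illumination* and the *normalized illumination* are

$$I(x)=\operatorname{vol}[K,x],\qquad N(x)=I(x)/\operatorname{vol}K.$$

The *illumination depth* is the pair $(D,N)$.

We write $G_n,D_n,K_n,q_n,I_n,N_n$ for the same objects built from the empirical measure of $n$ independent observations from $P$. If $\operatorname{vol}K_n=0$, we set $N_n=\infty$. Probabilities are outer probabilities where necessary.

### The known result

The central result of [7], on which its later consistency theorems rest, is its Theorem 3. All references to [7] are to the arXiv version.

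**Statement A (Nagy and Dvořák).** *Let $P$ be absolutely continuous with contiguous support, meaning that no slab separates the support.*

*(a) Almost surely, $I_n\to I$ uniformly on compact sets.*

*(b) Suppose also that $P$ satisfies Assumptions 1 and 2 of Brunel [1]. Let $A_n$ be sets such that $A_n\cup K$ lies in a ball of radius $R_n$. Then each of*

$$\sup_{A_n}|I_n-I|,\qquad \sup_{A_n}|N_n-N|,\qquad \sup_{A_n}\|(D_n,N_n)-(D,N)\| \tag{1}$$

*is $O_{\mathsf P}(\max\{1,R_n^{d-1}\}/\sqrt n)$. In particular, they tend to zero in probability if $d=1$, or if $d>1$ and $R_n=o(n^{1/(2(d-1))})$.*

Brunel's Assumption 1 says that there are $L,\varepsilon>0$ such that, for every $u$, the distribution function $F_u$ of $\langle u,\cdot\rangle$ is continuous on $[q(u)-\varepsilon,q(u)+\varepsilon]$ and satisfies $F_u(t')-F_u(t)\ge L(t'-t)$ there for $t\le t'$. Assumption 2 places $K$ between two concentric balls. We will not need it.

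The proof in [7] is the only one I know. It works in the Hausdorff metric and has four ingredients:

1. Dyckerhoff's convergence theorem for the regions of a strictly monotone depth [2, Theorem 4.2].
2. Brunel's concentration theorem [1, Theorem 2], which is proved by semi-infinite linear programming.
3. A bound on volume differences, obtained from Steiner's formula and the monotonicity of intrinsic volumes [7, Lemma 11].
4. An exact formula for the illumination of a ball, and its analysis [7, Lemmas 1 and 10].

In related work, Ilienko, Molchanov and Turin [4] prove strong limit theorems for the regions $K_n$. Meyer, Schütt and Werner [6, Proposition 14] prove that illumination bodies depend continuously on the convex body.

### What is new

The proof below needs none of the four ingredients. It rests on one observation: if $K_n$ lies between two dilates of $K$, then $[K_n,x]$ lies between the same two dilates of $[K,x]$, wherever $x$ is. Volumes are then compared by homogeneity, and parts (a) and (b) follow from the same inequality.

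We use the following hypotheses, which are weaker than those of Statement A.

- **(H)** Every hyperplane is $P$-null, and for each $u$ the equation $G(u,t)=\alpha$ has at most one solution $t$.
- **(S)** There are $L,\varepsilon>0$ such that $|G(u,q(u)+s)-\alpha|\ge L|s|$ for all $u$ and all $|s|\le\varepsilon$.

**Theorem 1.** *Assume (H), and put*

$$\theta_n=\sup_{x\in\mathbb R^d}\max\left\{\left|\frac{I_n(x)}{I(x)}-1\right|,\ \left|\frac{N_n(x)}{N(x)}-1\right|\right\}.$$

*Then $\theta_n\to0$ almost surely. If (S) also holds, then $\theta_n=O_{\mathsf P}(n^{-1/2})$, and all three errors in (1) are $O_{\mathsf P}((1+R_n)/\sqrt n)$.*

So $R_n=o(\sqrt n)$ suffices for consistency in every dimension. Section 2 contains the whole proof, including the deduction of Statement A. Section 3 proves optimality and gives a short proof of a stronger form of the Mahalanobis distance theorem of [7].

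The individual tools are familiar. The description of $K$ by directional quantiles is due to Kong and Mizera [5], and estimating those quantiles uniformly is also Brunel's starting point [1]. Continuity of an intersection of halfspaces in its defining function goes back to Aleksandrov [8, Section 7.5]. Comparing convex bodies by dilation is standard, and Fresen [3] uses it for floating bodies. The contribution here is to keep the comparison multiplicative all the way from the quantiles to the illumination.

## 2. The proof

We use one textbook fact [9, Chapters 2.4–2.6]. Halfspaces form a Vapnik–Chervonenkis class, so for every $P$ the quantity $\Delta_n=\sup_{u,t}|G_n(u,t)-G(u,t)|$ satisfies

$$\Delta_n\to0\ \text{ almost surely},\qquad \Delta_n=O_{\mathsf P}(n^{-1/2}). \tag{2}$$

The original proof also depends on this fact, which controls the coordinate $D_n$.

### Proof of Theorem 1

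**Step 1: the quantiles converge uniformly.** Put $\delta_n=\sup_u|q_n(u)-q(u)|$.

Since hyperplanes are null, $G$ is jointly continuous by dominated convergence. By (H), the closed set $Z=\{(u,t):G(u,t)=\alpha\}$ is the graph of $q$. It is bounded, because $G(u,t)\to0$ and $G(u,-t)\to1$ uniformly in $u$ as $t\to\infty$. So $Z$ is compact, and for every $s>0$,

$$m(s):=\min_{(u,t)\in Z}\ \min\{G(u,t-s)-\alpha,\ \alpha-G(u,t+s)\}>0.$$

If $\Delta_n<m(s)$, then

$$G_n(u,q(u)-s)>\alpha>G_n(u,q(u)+s)\quad\text{for all }u,$$

and hence $\delta_n\le s$. By (2), $\delta_n\to0$ almost surely.

Under (S) we have $m(s)\ge Ls$ for $s\le\varepsilon$. Then $\delta_n\le\Delta_n/L$ whenever $\Delta_n<L\varepsilon$, so $\delta_n=O_{\mathsf P}(n^{-1/2})$.

**Step 2: dilation.** Since $G(u,t)\ge\alpha$ is equivalent to $t\le q(u)$,

$$K=\{x:\langle u,x\rangle\le q(u)\text{ for all }u\}, \tag{3}$$

and likewise for $K_n$ and $q_n$. In particular, both sets are compact and convex.

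Place the origin at a point of depth greater than $\alpha$. Then $G(u,0)>\alpha$ for all $u$, so $t>0$ on the compact set $Z$. Hence $r:=\min q>0$, and $rB\subset K$.

Suppose that $\eta:=\delta_n/r<1$. Then $(1-\eta)q\le q_n\le(1+\eta)q$, so (3) gives

$$(1-\eta)K\subset K_n\subset(1+\eta)K.$$

For any $x$, both $[K,x]$ and $[K_n,x]$ contain the segment from $0$ to $x$. Thus $(1-\eta)x\in[K_n,x]$ and $x\in(1+\eta)[K,x]$. By convexity,

$$(1-\eta)[K,x]\subset[K_n,x]\subset(1+\eta)[K,x].$$

Taking volumes, we obtain

$$(1-\eta)^d\le\frac{I_n(x)}{I(x)}\le(1+\eta)^d\qquad\text{for all }x\in\mathbb R^d.$$

Since $N=I/I(0)$ and $N_n=I_n/I_n(0)$, it follows that

$$\theta_n\le\left(\frac{r+\delta_n}{r-\delta_n}\right)^d-1\qquad\text{whenever }\delta_n<r.$$

Together with Step 1, this proves both assertions about $\theta_n$.

**Step 3: absolute errors.** Choose $a$ with $K\subset aB$. Then $[K,x]$ lies in a box with one side of length $2a+|x|$ and $d-1$ sides of length $2a$. So $I(x)\le(2a)^{d-1}(2a+|x|)$, and

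$$|I_n(x)-I(x)|+|N_n(x)-N(x)|\le C(1+|x|)\,\theta_n, \tag{4}$$

where $C$ depends only on $K$. Also $|D_n-D|\le\Delta_n$ everywhere, by the definition of the depth. Finally, $|x|\le2R_n$ on $A_n$, because $0\in K$. So under (S), all three errors in (1) are $O_{\mathsf P}((1+R_n)/\sqrt n)$. ∎

### Deduction of Statement A

Absolute continuity makes hyperplanes null. Two solutions of $G(u,t)=\alpha$ would bound a null slab with masses $\alpha$ and $1-\alpha$ on its two sides, contradicting contiguity. So (H) holds, and (4) gives part (a) in every dimension.

Brunel's Assumption 1 implies (S), because $G(u,\cdot)=1-F_u$ and $G(u,q(u))=\alpha$. For $d\ge2$ we have $1+R_n\le2\max\{1,R_n^{d-1}\}$, so Theorem 1 gives all of part (b).

For $d=1$ we have $I(x)=\max\{x,q(1)\}+\max\{-x,q(-1)\}$, and likewise for $I_n$ when $\delta_n<r$. In that case $\sup_{\mathbb R}|I_n-I|\le2\delta_n$. This proves (b) for the first error in (1). ∎

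Only the claims about the second and third errors for $d=1$ remain. We show next that they are false, and that the bound in Theorem 1 is the correct replacement.

## 3. Two complements

For a unit vector $e$ and $t\ge0$, put $g(t)=\operatorname{vol}[B,te]/\operatorname{vol}B$. In this section only, we use the classical fact that $x\mapsto\operatorname{vol}[K,x]$ is convex for every convex body $K$ (see [6], just before Proposition 14).

Thus $g$ is convex, equals $1$ on $[0,1]$, and exceeds $1$ on $(1,\infty)$. This has two consequences:

- On $[2,\infty)$, the slope of $g$ is at least $\kappa:=g(2)-1>0$.
- The restriction of $g$ to $[1,\infty)$ has a continuous, increasing, concave inverse $h:[1,\infty)\to[1,\infty)$. In particular, $h$ is uniformly continuous.

### The rate is optimal

**Proposition 2.** *Let $P$ be the standard Gaussian measure on $\mathbb R^d$, where $d\ge1$. Let $0<\alpha<1/2$ and $b=\Phi^{-1}(1-\alpha)$. There is $c>0$ such that, for all $n\ge1$ and $R\ge4b$,*

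$$\mathsf P\Big(\sup_{|x|\le R}|N_n(x)-N(x)|\ge cR/\sqrt n\Big)\ge\frac14.$$

*Proof.* We use Le Cam's two-point method. Here $K=bB$ and $N(x)=g(|x|/b)$. Put $s=(2dn)^{-1/2}$ and $\lambda=1+s\le2$. Take $|x|=R$ and $y=x/\lambda$. Since $|y|\ge2b$,

$$N(x)-N(y)\ge\frac{\kappa(R-R/\lambda)}{b}\ge\frac{\kappa Rs}{2b}.$$

The value $N_n(y)$ computed from a sample $(X_i)$ equals $N_n(x)$ computed from $(\lambda X_i)$. The Kullback–Leibler divergence of the law of the second sample from that of the first is

$$\tfrac{nd}{2}(\lambda^2-1-2\log\lambda)\le nds^2=\tfrac12.$$

By Pinsker's inequality $\mathrm{TV}\le\sqrt{\mathrm{KL}/2}$, the laws of $N_n(x)$ and $N_n(y)$ are at total variation distance at most $1/2$. With $\tau=(N(x)+N(y))/2$, this gives

$$\mathsf P(N_n(x)\le\tau)+\mathsf P(N_n(y)>\tau)\ge\tfrac12.$$

One of these events has probability at least $1/4$, and each forces an error of at least $\kappa Rs/(4b)$. Take $c=\kappa/(4b\sqrt{2d})$. ∎

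The Gaussian measure satisfies every hypothesis of Statement A. For $A_n=\sqrt n\,B$, the second and third errors in (1) therefore do not tend to zero in probability, in any dimension. For $d=1$ this contradicts Statement A(b).

The slip in [7] is in the last display of the proof of its Theorem 3. There a term $O_{\mathsf P}(R_n/\sqrt n)$ is absorbed into $O_{\mathsf P}(\max\{1,R_n^{d-1}\}/\sqrt n)$, which for unbounded $R_n$ requires $d\ge2$.

### Estimating the Mahalanobis distance

Let $d\ge2$ and $0<\alpha<1/2$. Let $P$ be the law of $\mu+\Sigma^{1/2}Y$, where $\Sigma$ is positive definite and $Y$ is spherically symmetric with marginal distribution function $F$. Put

$$b=F^{-1}(1-\alpha),\qquad \rho(x)=|\Sigma^{-1/2}(x-\mu)|.$$

Given distribution functions $F_n$ estimating $F$, put $b_n=F_n^{-1}(1-\alpha)$. Nagy and Dvořák estimate $\rho$ by

$$M_n(x)=\begin{cases}F_n^{-1}(1-D_n(x)),&x\in K_n,\\ b_n\,h(N_n(x)),&x\notin K_n.\end{cases}$$

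Their Theorem 6 is the following result with the more restrictive condition $R_n=o(n^{1/(2(d-1))})$.

**Corollary 3.** *Suppose that $F$ is continuous at $0$, is strictly increasing on $[0,b]$, and has a density bounded away from zero near $b$. Suppose that $\sup|F_n-F|\to0$ almost surely, $b_n-b=o_{\mathsf P}(1/R_n)$, and $R_n=o(\sqrt n)$. Then*

$$\sup_{|x-\mu|\le R_n}|M_n(x)-\rho(x)|\to0\quad\text{in probability}.$$

*Proof.* Continuity of $F$ at $0$ gives $Y\ne0$ almost surely. Since $d\ge2$, spherical symmetry then makes every hyperplane null. We have

$$G(u,t)=1-F\big((t-\langle u,\mu\rangle)/|\Sigma^{1/2}u|\big).$$

So (H) and (S) hold, $D=1-F(\rho)$, $K=\{\rho\le b\}$, and $N=g(\rho/b)$.

Define

$$T_n=F_n^{-1}(1-\max\{D_n,\alpha\}),\qquad T=F^{-1}(1-\max\{D,\alpha\})=\min\{\rho,b\}.$$

Almost surely, $\operatorname{vol}K_n>0$ for large $n$. Then, on all of $\mathbb R^d$,

$$M_n=T_n+b_n(h(N_n)-1),\qquad \rho=T+b(h(N)-1).$$

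Since $0\le h(N)-1\le\rho/b$, we get

$$|M_n-\rho|\le|T_n-T|+|b_n|\,|h(N_n)-h(N)|+|b_n-b|\,\rho/b.$$

By symmetry, the continuous function $F$ is strictly increasing on a neighbourhood of $[-b,b]$. Hence on $[\alpha,1-\alpha]$ the function $F^{-1}$ is uniformly continuous, and almost surely $F_n^{-1}\to F^{-1}$ uniformly there. The arguments defining $T_n$ and $T$ differ by at most $\Delta_n$, and lie in this interval once $\Delta_n\le1/2-\alpha$. So the first term tends to zero uniformly, and $b_n\to b$.

On the ball $|x-\mu|\le R_n$, the second term is uniformly $o_{\mathsf P}(1)$ by Theorem 1 and the uniform continuity of $h$. The third term is uniformly $o_{\mathsf P}(1)$ because $\rho=O(R_n)$ there. ∎

## References

1. V.-E. Brunel, *Concentration of the empirical level sets of Tukey's halfspace depth*, Probab. Theory Related Fields 173 (2019), 1165–1196. arXiv:1605.09456.
2. R. Dyckerhoff, *Convergence of depths and depth-trimmed regions*, arXiv:1611.08721.
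3. D. Fresen, *A multivariate Gnedenko law of large numbers*, Ann. Probab. 41 (2013). arXiv:1101.4887.
4. A. Ilienko, I. Molchanov and R. Turin, *Strong limit theorems for empirical halfspace depth trimmed regions*, arXiv:2308.11393.
5. L. Kong and I. Mizera, *Quantile tomography: using quantiles with multivariate data*, Statist. Sinica 22 (2012), 1589–1610.
6. M. Meyer, C. Schütt and E. M. Werner, *Dual affine invariant points*, arXiv:1310.0128.
7. S. Nagy and J. Dvořák, *Illumination depth*, arXiv:1905.04119 (2019).
8. R. Schneider, *Convex Bodies: The Brunn–Minkowski Theory*, second expanded edition, Cambridge University Press, 2014.
9. A. W. van der Vaart and J. A. Wellner, *Weak Convergence and Empirical Processes*, Springer, 1996.
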